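# A short proof that the nonabelian Hodge correspondence extends to the Morgan–Shalen boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalopoulos, Dostoglou and Wentworth proved that the nonabelian Hodge correspondence for $SL(2,\mathbb C)$ extends to a continuous surjection from the Morgan–Shalen compactification onto the compactification of the Higgs moduli space by quadratic differentials. They also proved that this extension embeds the closure of the discrete faithful characters. We give a short proof. Its two ingredients are a pointwise inequality, read off from one component of the harmonic map equation, and a length–area argument. It takes no limits of metric spaces and treats abelian and nonabelian length functions alike. It also gives a formula for the boundary map: a length function goes to the direction of the least-norm quadratic differential that dominates it.

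## 1. Introduction

### 1.1 Setting

Let $\Sigma=\mathbb D/\Gamma$ be a closed Riemann surface of genus at least two, where $\mathbb D$ is the unit disc with coordinate $z$. Let $QD$ be the space of holomorphic quadratic differentials on $\Sigma$, with norm $\|q\|=\int_\Sigma|q|$ and unit sphere $SQD$. On $\mathbb D$ we identify a quadratic differential with its coefficient of $dz^2$. The following standard facts are needed to state the theorem.

**The Higgs side** [Hi, Do, Co, Si]. Let $\mathcal X$ be the $SL(2,\mathbb C)$ character variety of $\Gamma$. Let $\mathcal M$ be the moduli space of semistable $SL(2,\mathbb C)$ Higgs bundles, and $h:\mathcal X\to\mathcal M$ the nonabelian Hodge homeomorphism.

Each point of $\mathcal X$ has a semisimple representative $\rho$, which admits an equivariant harmonic map $u:\mathbb D\to\mathbb H^3$. Put
$$q_\rho=4\operatorname{Hopf}(u)=4\langle u_z,u_z\rangle\,dz^2\in QD .$$
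This is a universal nonzero multiple of the determinant of the Higgs field of $h(\rho)$. As in [DDW2], we absorb the constant, including its sign, into the Hitchin map.

The map $\rho\mapsto q_\rho$ is continuous, proper and surjective. Hence $\mathcal M$ is open and dense in a compact metrizable space $\overline{\mathcal M}=\mathcal M\sqcup SQD$, in which
$$h(\rho_n)\to q\in SQD\iff \|q_{\rho_n}\|\to\infty\ \text{ and }\ q_{\rho_n}/\|q_{\rho_n}\|\to q .$$

**The Morgan–Shalen side** [MS1]. Let $\mathbb P$ be the space of nonzero conjugation-invariant functions $\Gamma\to[0,\infty)$ modulo scaling, with the quotient of the topology of pointwise convergence. It is Hausdorff and second countable, so sequences suffice below.

An isometric action of $\Gamma$ on an $\mathbb R$-tree $T$ has length function $\ell_T(\gamma)=\inf_{p}d(p,\gamma p)$. Let $\mathcal{PL}\subset\mathbb P$ be the set of classes of nonzero length functions. We take trees to be complete, which does not affect $\ell_T$.

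Let $\mathcal X^+$ be the one-point compactification of $\mathcal X$. Let $\overline{\mathcal X}$ be the closure in $\mathcal X^+\times\mathbb P$ of the graph of
$$\rho\mapsto\big[\gamma\mapsto\log(|\operatorname{tr}\rho(\gamma)|+2)\big].$$
This space is compact, and $\partial\mathcal X=\overline{\mathcal X}\setminus\mathcal X$ is a subset of $\mathcal{PL}$. Let $\overline{\mathcal D}\subset\overline{\mathcal X}$ be the closure of the set of discrete faithful characters.

**The boundary map** [DDW2]. For each $[\ell]\in\mathcal{PL}$ there is an equivariant harmonic (energy minimizing) map $u$ from $\mathbb D$ to a tree with length function $\ell$. If $\ell$ is *abelian*, meaning $\ell=|\mu|$ for a homomorphism $\mu:\Gamma\to\mathbb R$, take a harmonic function with periods $\mu$. Otherwise the action fixes no end, and $u$ exists by [KS2, Cor. 2.3.2]. Set
$$H([\ell])=\operatorname{Hopf}(u)/\|\operatorname{Hopf}(u)\|\in SQD .$$
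We will prove that this is well defined. Let $\bar h:\overline{\mathcal X}\to\overline{\mathcal M}$ equal $h$ on $\mathcal X$ and $H$ on $\partial\mathcal X$.

### 1.2 Results

**Theorem 1** (Main Theorem of [DDW2]). *The map $\bar h$ is continuous and surjective. Its restriction to $\overline{\mathcal D}$ is a homeomorphism onto its image.*

For a smooth loop $c$ in $\Sigma$, write $\ell(c)$ for the value of $\ell$ on the conjugacy class of $c$, and put
$$w_q(c)=\int_c|\operatorname{Re}\sqrt q\,| .$$
Say that $q$ **dominates** $\ell$ if $\ell(c)\le w_q(c)$ for every smooth loop $c$.

**Theorem 2.** *Let $[\ell]\in\mathcal{PL}$. Among the $q\in QD$ that dominate $\ell$, exactly one has least norm. It is nonzero, and it equals $4\operatorname{Hopf}(u)$ for every equivariant harmonic map $u$ to any tree with length function $\ell$. The map $H$ is well defined and continuous on all of $\mathcal{PL}$.*

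### 1.3 Earlier work

Wolf [Wo] proved the Teichmüller space case. Theorem 1, and the fact that $H$ is well defined and continuous, are due to Daskalopoulos, Dostoglou and Wentworth [DDW2]. Their proof has three main steps.

1. Rescaled harmonic maps to $\mathbb H^3$ subconverge to a harmonic map to a tree with the Morgan–Shalen length function. This is the main theorem of [DDW1], and it rests on the compactness theory of Korevaar and Schoen [KS2]. Reducible representations are handled separately.
2. A nonabelian length function determines its minimal tree, by Culler–Morgan rigidity [CM]. All harmonic maps to that tree have the same Hopf differential.
3. Abelian length functions are handled by factoring the harmonic map through a leaf space and analysing its folds.

Step 3 can now be shortened, because in the abelian case the image of the harmonic map is a line. See [CH, §2], which refers to [HWZ, Lemma 6.1], and compare [DW, §3]. Steps 1 and 2 with this shortcut form the simplest earlier proof that I know. He, Wentworth and Zhang [HWZ] also use limit trees and Culler–Morgan rigidity for their three-dimensional analogue. Huang and Su [HS] recently used Theorem 1 as an input to the geometric $P=W$ conjecture in rank two.

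### 1.4 What is new

The contributions are the proof and, to my knowledge, the least-norm formula for $H$.

- Step 1 is replaced by the scalar inequality (3) below and an integration by parts.
- Steps 2 and 3 are replaced by a single length–area lemma and a direct computation for maps to trees.

The proof uses no convergence of metric spaces, no rigidity theorem for trees, no folding analysis, no Bochner formula and no exponential decay estimates. It does not separate reducible from irreducible representations, or abelian from nonabelian length functions. No result of [DDW1] or [DDW2] is used.

For injectivity on $\overline{\mathcal D}$ I quote the same classical theorems as [DDW2], those of Morgan–Shalen, Skora and Hubbard–Masur. They enter only in the last step of §6, and I claim no simplification of them.

Several ideas have precedents. Lemma 3 adapts the length–area argument behind the heights theorem and the minimal norm property [MaS, Ga]. That curves transverse to the vertical foliation compute limiting lengths is familiar from [Wo, Mi, Mo] and from Dumas's straight maps [Du]. Dumas also uses Busemann functions on trees. Taking subharmonic limits in a Riccati-type equation is a known device for linear ordinary differential equations [BR, BBS].

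## 2. A length function has at most one calibration

Near a point where $q\ne0$ there is a *natural coordinate* $x+iy$, unique up to sign and translation, in which $q=(dx+i\,dy)^2$. In it, $|\operatorname{Re}\sqrt q|=|dx|$.

A smooth loop $c$ is **transverse** to $q$ if $\operatorname{Re}\sqrt{q(\dot c)}$ never vanishes. Equivalently, $c$ avoids the zeros of $q$ and $\dot x\neq0$ along it. The loop need not be simple.

**Definition.** Let $\ell:\Gamma\to[0,\infty)$ be conjugation invariant. A differential $q\in QD$ **calibrates** $\ell$ if it dominates $\ell$ and $\ell(c)=w_q(c)$ for every loop $c$ transverse to $q$.

If $q$ calibrates $\ell$ and $t>0$, then $t^2q$ calibrates $t\ell$.

**Lemma 3.** *Suppose that $q$ calibrates $\ell$, that $q'$ dominates $\ell$, and that $\|q'\|\le\|q\|$. Then $q'=q$. In particular, $\ell$ has at most one calibration, and a nonzero differential cannot calibrate $\ell=0$.*

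*Proof.* We may assume $q\neq0$. The set $S=\{v\in T\Sigma:q(v)=1\}$ consists of the vectors $\pm\partial_x$. It is a double cover of the complement of the zeros of $q$. Lift the area form $|q|$ to a measure $m$ on $S$, of total mass $2\|q\|$.

Moving horizontally at unit speed defines a flow $\phi_t$ on $S$. It is defined for all time off the finitely many trajectories that meet a zero. It preserves $m$, because it is locally a translation.

Let $a(v)$ be a square root of $q'(v)$ with $\operatorname{Re}a(v)\ge0$. Then $\int|a|^2\,dm=2\|q'\|$, so $\operatorname{Re}a$ is integrable.

By Poincaré recurrence, for almost every $v$ there are times $L_k\to\infty$ with $\phi_{L_k}v\to v$. Fix such a $v$. Take a natural coordinate square $|x|,|y|<2\delta$ in which $v=\partial_x$ at the origin. After changing $L_k$ slightly, we may assume that $\phi_{L_k}v=\partial_x$ at $(0,y_k)$, where $y_k\to0$.

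Fix a smooth function $\psi:[-\delta,0]\to[0,1]$ equal to $1$ near $-\delta$ and to $0$ near $0$. Follow the trajectory of $v$ for time $L_k$, but replace its last piece $\{y=y_k,\ -\delta\le x\le0\}$ by the graph $y=y_k\psi(x)$. This gives a smooth loop $c_k$ transverse to $q$, and
$$L_k=w_q(c_k)=\ell(c_k)\le w_{q'}(c_k)\le\int_0^{L_k}\operatorname{Re}a(\phi_tv)\,dt+O(1).$$

By Birkhoff's theorem, the time average of $\operatorname{Re}a$ exists almost everywhere and has the same integral as $\operatorname{Re}a$. The last inequality shows that this average is at least $1$. Hence $\int\operatorname{Re}a\,dm\ge2\|q\|$, and
$$\int_S|a-1|^2\,dm=2\|q'\|-2\int_S\operatorname{Re}a\,dm+2\|q\|\le2\|q'\|-2\|q\|\le0 .$$
So $a=1$ almost everywhere, which means $q'=q$.

For the last sentence of the lemma, order two calibrations by norm, and note that $0$ calibrates $0$. ∎

## 3. Potentials give calibrations

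Let $0\neq q\in QD$, and let $\Omega\subset\mathbb D$ be the complement of its zeros. A **potential** for $q$ is a locally Lipschitz subharmonic function $f:\Omega\to\mathbb R$ such that $4f_z^2=q$ almost everywhere.

**Lemma 4.** *Let $\ell:\Gamma\to[0,\infty)$ be conjugation invariant. Suppose that for each $\gamma\in\Gamma$ there is a potential $f$ for $q$, depending on $\gamma$, such that*
$$f\circ\gamma=f+\ell(\gamma).\tag{1}$$
*Then $q$ calibrates $\ell$.*

*Proof.* In a natural coordinate rectangle, a potential satisfies $(f_x-if_y)^2=1$. So $f_y=0$ and $f_x=\pm1$ almost everywhere. Thus $f=F(x)$ with $|F'|=1$ almost everywhere. Since $f$ is subharmonic, $F$ is convex.

Let $c$ be a smooth loop that avoids the zeros. Lift it to $\tilde c:\mathbb R\to\Omega$ with $\tilde c(t+1)=\gamma\tilde c(t)$, and take $f$ as in (1). Each local function $F$ is $1$-Lipschitz, so
$$\ell(\gamma)=f(\tilde c(1))-f(\tilde c(0))\le\int_c|dx|=w_q(c).$$
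Every smooth loop is a $C^1$ limit of loops that avoid the zeros. Hence $q$ dominates $\ell$.

Now let $c$ be transverse, and put $w=w_q(c)>0$. Reparametrize $\tilde c$ by $s=\int|dx|$. The function $k(s)=f(\tilde c(s))$ is locally of the form $F(\pm s+\text{const})$. So it is convex on $\mathbb R$, with $|k'|=1$ almost everywhere.

By (1), the convex function $k(s)-s\,\ell(\gamma)/w$ has period $w$. It is therefore constant, and so $\ell(\gamma)/w=1$. ∎

## 4. Diverging representations give potentials

If $\rho(\gamma)$ has eigenvalues $\lambda^{\pm1}$ with $|\lambda|\le1$, its translation length in $\mathbb H^3$ is $\ell_\rho(\gamma)=-2\log|\lambda|$. Since $|\lambda|^{-1}\le|\lambda+\lambda^{-1}|+2\le4|\lambda|^{-1}$, we have
$$0\le\log(|\operatorname{tr}\rho(\gamma)|+2)-\tfrac12\ell_\rho(\gamma)\le\log4.\tag{2}$$

**Proposition 5.** *Suppose that $t_n=\|q_{\rho_n}\|^{1/2}\to\infty$ and $q_n=q_{\rho_n}/t_n^2\to q\in SQD$. Then a subsequence of $\ell_{\rho_n}/t_n$ converges pointwise to a function calibrated by $q$.*

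*Proof.* Fix $\gamma\in\Gamma$.

*Step 1: a pointwise inequality.* Let $u$ be a $\rho$-equivariant harmonic map. Conjugate $\rho$ so that $\rho(\gamma)$ is upper triangular with diagonal $(\lambda,\lambda^{-1})$, where $|\lambda|\le1$. This changes neither $q_\rho$ nor $\ell_\rho$.

Write the points of upper half-space as $(\xi_1,\xi_2,e^{-b})$. The hyperbolic metric is then
$$db^2+e^{2b}(d\xi_1^2+d\xi_2^2).$$
Regard $b,\xi_1,\xi_2$ as real functions on $\mathbb D$ by composing with $u$. Since $\rho(\gamma)$ multiplies heights by $|\lambda|^2$,
$$b\circ\gamma=b+\ell_\rho(\gamma).$$

Let $\nabla$ and $\Delta$ be the Euclidean operators on $\mathbb D$. The energy density of $u$ is $|\nabla b|^2+e^{2b}\sum_j|\nabla\xi_j|^2$. The Euler–Lagrange equation for $b$ and the definition of $q_\rho$ read
$$\Delta b=e^{2b}\sum_j|\nabla\xi_j|^2,\qquad q_\rho=4b_z^2+e^{2b}\sum_j4(\xi_j)_z^2 .$$
As $|4(\xi_j)_z^2|=|\nabla\xi_j|^2$, the triangle inequality gives
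$$\boxed{\ |q_\rho-4b_z^2|\le\Delta b .\ }\tag{3}$$

Apply this to each $\rho_n$ to obtain $b_n$. Let $f_n$ be $b_n/t_n$ minus its mean over $\{|z|<1/2\}$. Put $G_n=2(f_n)_z$, so that $|G_n|=|\nabla f_n|$. Then
$$|q_n-G_n^2|\le t_n^{-1}\Delta f_n,\qquad f_n\circ\gamma=f_n+\ell_{\rho_n}(\gamma)/t_n.\tag{4}$$
In particular, $\Delta f_n\ge0$.

*Step 2: bounds.* Let $\chi\in C_c^\infty(\mathbb D)$ be real, and put $A_n=\|\chi G_n\|_{L^2}$. Integration by parts gives
$$\int\chi^2\Delta f_n=-2\int\chi\,\nabla\chi\cdot\nabla f_n\le CA_n,$$
where $C$ depends only on $\chi$. By (4),
$$A_n^2\le\int\chi^2|q_n|+CA_n/t_n .$$
So $A_n$ is bounded. Hence $G_n$ is bounded in $L^2_{\rm loc}$, and $\Delta f_n$ is bounded in $L^1_{\rm loc}$. By (4) again, $G_n^2\to q$ in $L^1_{\rm loc}$.

*Step 3: the limit.* The functions
$$\mu_n=(\chi G_n)_{\bar z}=\chi_{\bar z}G_n+\tfrac12\chi\Delta f_n$$
are supported in $\mathbb D$ and bounded in $L^1$. Let $K(z)=1/(\pi z)$ for $|z|<2$, and $K=0$ elsewhere. By the Cauchy–Pompeiu formula, $\chi G_n=K*\mu_n$ on $\mathbb D$.

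Since $K\in L^1$, the functions $K*\mu_n$ are bounded in $L^1$. They are supported in a fixed disc, and translation by $\tau$ changes them by at most $\|K(\cdot+\tau)-K\|_{L^1}\|\mu_n\|_{L^1}$ in $L^1$. By the Kolmogorov–Riesz criterion, they are precompact in $L^1$.

Letting $\chi$ vary, we find a subsequence along which $G_n$ converges in $L^1_{\rm loc}$ and almost everywhere. By the Poincaré inequality, $f_n$ then converges in $W^{1,1}_{\rm loc}$ to a function $f$.

Step 2 gives $4f_z^2=q$ almost everywhere. In particular $|\nabla f|^2=|q|$, so $f$ is locally Lipschitz. Also $\Delta f\ge0$ as a distribution. Thus $f$ is a potential for $q$.

By (4), the constants $\ell_{\rho_n}(\gamma)/t_n$ converge in $L^1_{\rm loc}$ to $f\circ\gamma-f$. So they have a finite limit $\ell(\gamma)$, and (1) holds. Take a diagonal subsequence over the countable group $\Gamma$, and apply Lemma 4. ∎

**Remark.** The same estimate proves the properness quoted in §1.1. If $q_{\rho_n}$ is bounded, take $t_n=1$. Then $A_n$ is still bounded, so $f_n$ is bounded in $L^1_{\rm loc}$. Hence each $\ell_{\rho_n}(\gamma)$ is bounded, and so is each trace.

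## 5. Trees give potentials

We recall two standard constructions.

**Harmonic maps to trees** (see [KS1, §§1.9, 2.3, 2.4] and [DW, §3]). A locally Lipschitz map $u:\mathbb D\to T$ has a pull-back quadratic form $g_u$. For each constant vector $v$, the value $g_u(v,v)$ is almost everywhere the squared speed of $u$ in the direction $v$. The energy density is the trace of $g_u$, and $\operatorname{Hopf}(u)=g_u(\partial_z,\partial_z)\,dz^2$. A harmonic map is locally Lipschitz, and its Hopf differential is holomorphic.

**Dual trees** (see [MS2] and [DW, §3]). For $q\ne0$, the vertical measured foliation $|\operatorname{Re}\sqrt q|$ has a dual tree $T_q$, with an equivariant projection $\pi:\mathbb D\to T_q$. In a small natural rectangle, $\pi$ is the function $x$ followed by an isometric embedding of an interval.

**Proposition 6.**

(a) *If $u:\mathbb D\to T$ is equivariant and harmonic and $\ell_T\ne0$, then $q=4\operatorname{Hopf}(u)$ is nonzero and calibrates $\ell_T$.*

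(b) *Every nonzero $q\in QD$ calibrates $\ell_{T_q}$.*

*Proof.* In case (b), put $T=T_q$ and $u=\pi$. We first show, in both cases, that $f_p=d(u(\cdot),p)$ is a potential for $q$ for every $p\in T$. In case (b) this is immediate, because locally $f_p=|x-x_0|+\text{const}$.

For case (a), we claim that every locally Lipschitz map $u$ to a tree satisfies
$$g_u=(df_p)^2\quad\text{almost everywhere, for each }p\in T.\tag{5}$$
Let $p'\in T$. On the closed set $u^{-1}([p,p'])$, the sum $f_p+f_{p'}$ is constant. On its complement, the difference $f_p-f_{p'}$ is locally constant. The gradient of a Lipschitz function vanishes almost everywhere on a level set, so $df_{p'}=\pm df_p$ almost everywhere.

Let $p'$ run over a countable dense subset of $u(\mathbb D)$. Then $d(u(z),u(z'))=\sup_{p'}|f_{p'}(z)-f_{p'}(z')|$. Hence, on almost every line in a given direction $v$, every segment $[z,z']\subset\mathbb D$ satisfies
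$$|f_p(z)-f_p(z')|\le d(u(z),u(z'))\le\int_{[z,z']}|df_p|,$$
where the integral is the variation of $f_p$ along the segment. By Lebesgue differentiation, the speed of $u$ in the direction $v$ is $|df_p(v)|$ almost everywhere. This proves (5).

Now let $u$ be harmonic. By (5), $4(f_p)_z^2=q$. If $q=0$, then every $f_p$ is constant, so $u$ is constant and $\ell_T=0$. Hence $q\neq0$.

The subharmonicity of $f_p$ is standard, and it also follows from (5). Let $\eta\ge0$ be smooth and supported in a small disc $B$, and let $s>0$. On $B$, move $u(z)$ towards $p$ until its distance from $p$ is $\max(f_p-s\eta,0)$. The new map is Lipschitz and has the same boundary values. Minimality and (5) give
$$\int_B|\nabla f_p|^2\le\int_B|\nabla(f_p-s\eta)|^2 .$$
Letting $s\to0$ yields $\int\nabla f_p\cdot\nabla\eta\le0$. So $f_p$ is subharmonic, and hence a potential.

It remains to arrange (1) in both cases. An isometry $\gamma$ of a tree either fixes a point or translates an axis by $\ell_T(\gamma)$ [CM, 1.3]. Let $p$ be a fixed point or a point of the axis, and set
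$$\beta(o)=\lim_{k\to\infty}\big(d(o,\gamma^{-k}p)-k\,\ell_T(\gamma)\big),\qquad o\in T .$$
On each bounded subset of $T$, this sequence of functions is eventually independent of $k$. Also $\beta\circ\gamma=\beta+\ell_T(\gamma)$. Therefore $f=\beta\circ u$ satisfies (1), and locally it has the form $f_{p'}+\text{const}$. So $f$ is a potential, and Lemma 4 applies. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** By Proposition 6(a), $4\operatorname{Hopf}(u)$ is nonzero and calibrates $\ell$. By Lemma 3, it is the unique dominating differential of least norm. Together with the scaling rule for calibrations, this shows that $H$ is well defined and that
$$H([\ell])\ \text{ is the unique }q\in SQD\text{ that calibrates a positive multiple of }\ell.\tag{6}$$

Let $[\ell_n]\to\zeta$ in $\mathcal{PL}$. For continuity, it suffices to show that every such sequence has a subsequence along which $H([\ell_n])\to H(\zeta)$.

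Scale $\ell_n$ so that $q_n=H([\ell_n])$ calibrates it. Pass to a subsequence with $q_n\to q\in SQD$. Since $\ell_n(c)\le w_{q_n}(c)\to w_q(c)$ for each loop $c$, we may also assume that $\ell_n\to\ell$ pointwise.

A loop transverse to $q$ is transverse to $q_n$ for large $n$. Hence $q$ calibrates $\ell$. By Lemma 3, $\ell\neq0$, so $\zeta=[\ell]$. By (6), $q=H(\zeta)$. ∎

**Proof of Theorem 1.**

*Continuity.* The map $\bar h$ is continuous on the open set $\mathcal X$. Its restriction to $\partial\mathcal X$ is continuous by Theorem 2. It remains to show that every sequence $\rho_n\in\mathcal X$ converging to some $\zeta\in\partial\mathcal X$ has a subsequence with $h(\rho_n)\to H(\zeta)$.

By properness, $t_n=\|q_{\rho_n}\|^{1/2}\to\infty$. Pass to a subsequence with $h(\rho_n)\to q\in SQD$. By Proposition 5, we may assume that $\ell_{\rho_n}/t_n$ converges to a function $\ell$ calibrated by $q$. By Lemma 3, $\ell\ne0$, so (2) gives $\zeta=[\ell]$. By (6), $q=H(\zeta)$.

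*Surjectivity.* The image of $\bar h$ is compact, and it contains the dense subset $\mathcal M$ of the Hausdorff space $\overline{\mathcal M}$.

*The restriction to $\overline{\mathcal D}$.* As in [DDW2], we use three classical theorems.

- Every point of $\overline{\mathcal D}\cap\partial\mathcal X$ is the projective length function of a minimal action on an $\mathbb R$-tree with cyclic arc stabilizers (Morgan–Shalen [MS1]).
- Every such action is dual to a measured foliation on $\Sigma$ (Skora [Sk]).
- Every measured foliation is equivalent to the vertical foliation of some $q\in QD$ (Hubbard–Masur [HM]).

So each $\zeta\in\overline{\mathcal D}\cap\partial\mathcal X$ equals $[\ell_{T_q}]$ for some $q\in SQD$. By Proposition 6(b) and (6), $q=H(\zeta)$. Thus $H(\zeta)$ determines $\zeta$.

The map $h$ is injective, and $\mathcal M$ is disjoint from $SQD$. Hence $\bar h$ is injective on $\overline{\mathcal D}$. A continuous injection from a compact space to a Hausdorff space is a homeomorphism onto its image. ∎
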